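\documentclass[10pt,aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,dsfont,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\re}{Re}
\newcommand{\pg}{\mathrm{pg}}
\newcommand{\id}{\mathds{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Exact pairwise reduction for a fixed number of quantum hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best coefficient in the reduction of $N$-ary to binary quantum hypothesis testing for every $N\ge4$. In any dimension, the minimum error probability of an ensemble of $N$ states is at most $(1+\sqrt{1-2/N})^2$ times the sum of its optimal binary errors, with equality for the regular simplex. This improves the coefficient four of Lee and Lami [arXiv:2609.28440 (2026)] and solves their fixed-$N$ problem except at $N=3$, where we prove the upper bound $8/3$. The pretty good measurement does not satisfy these bounds. We use instead a square-root measurement whose operator weights solve a fixed-point equation, and we compare its error with the binary errors through a sum-of-squares identity. The same method gives the optimal coefficient $4(1-1/N)$ in the pairwise harmonic and Chernoff bounds for every $N\ge3$.
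\end{abstract}
\maketitle

\textit{Introduction.}---The minimum error in discriminating two quantum states is given by the Holevo--Helstrom formula~\cite{Helstrom}. No comparable formula is known for $N\ge3$ states, so one would like to estimate the global error from the $\binom N2$ binary ones. A lower bound is available: the global error is at least $1/(N-1)$ times their sum~\cite{Qiu,AM}. An upper bound is harder, because the optimal binary tests are in general incompatible.

Audenaert and Mosonyi conjectured that such an upper bound holds with a coefficient depending only on $N$~\cite[Conjecture 2.3]{AM}. Li proved its consequence for error exponents in finite dimension~\cite{Li}, and Cheng and Liu proved the conjecture with coefficient $8$~\cite[Theorem 3.1]{CL}. Lee and Lami then obtained the coefficient $4$, using the pretty good measurement (PGM)~\cite[Theorem 1]{LL}. They also showed that the regular simplex requires a coefficient of at least $(1+\sqrt{1-2/N})^2$. Four is therefore optimal as $N\to\infty$, and they posed the case of fixed $N$ as an open problem. Two questions remain:
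\begin{enumerate}
\item[\textit{1.}] \textit{Is the simplex the worst ensemble of a given size, once mixed states and unequal priors are allowed?}
\item[\textit{2.}] \textit{Does the PGM still achieve the best coefficient when $N$ is fixed?}
\end{enumerate}

We show that the answer to the first question is yes for every $N\ge4$. For $N=3$ we do not settle it, but we confine the coefficient to an interval of length less than $0.18$. The answer to the second question is no for every $N\ge3$.

A different measurement is therefore needed. We take it from Belavkin's family of weighted square-root measurements~\cite{Belavkin,Mochon,Tyson}. The new ingredient is the choice of weights. It forces the two block-diagonal operators that govern the error to commute, and the remaining noncommutative terms can then be collected into squares.\smallskip

\textit{Preliminaries.}---An ensemble is a family $A_1,\ldots,A_N\ge0$ of trace-class operators on a separable Hilbert space. One may think of $A_i=p_i\rho_i$, but our bounds are homogeneous and need no normalization. The minimum error is
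\begin{equation}
\Err^\star_N=\Err^\star(A_1,\ldots,A_N)\coloneqq\inf_{\{M_i\}}\sum_i\Tr A_i(\id-M_i),
\end{equation}
where the infimum runs over POVMs. The binary errors retain the original priors:
\begin{equation}
\Err^\star_{ij}\coloneqq\Err^\star(A_i,A_j)=\tfrac12\big(\Tr A_i+\Tr A_j-\|A_i-A_j\|_1\big).
\end{equation}
We write $\Err^{\pg}_N$ for the error of the PGM $M_i=S^{-1/2}A_iS^{-1/2}$, where $S=\sum_iA_i$.

Let $C_N$ be the smallest number such that $\Err^\star_N\le C_N\sum_{i<j}\Err^\star_{ij}$ for all ensembles of size $N$. Throughout, we set
\begin{equation}\label{eq:k}
n\coloneqq N-1,\qquad k\coloneqq n-\sqrt{n^2-1},\qquad
c_N\coloneqq\Big(1+\sqrt{1-\tfrac2N}\Big)^2 .
\end{equation}
Then $1+k^2=2nk$, so $(1+k)^2=2Nk$ and $(1-k)^2=2(N-2)k$. It follows that $c_N=4/(1+k)^2$.\smallskip

\textit{Exact pairwise reduction.}---Trivially $C_2=c_2=1$. For larger ensembles we prove the following.

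\begin{thm}[Pairwise reduction at fixed $N$]\label{thm:main}
Let $N\ge4$. Every ensemble $A_1,\ldots,A_N$, in finite or infinite dimension, satisfies
\begin{equation}\label{eq:main}
\Err^\star_N\le\Big(1+\sqrt{1-\tfrac2N}\Big)^2\sum_{i<j}\Err^\star_{ij}.
\end{equation}
The regular simplex attains equality, so $C_N=c_N$. For three hypotheses, $2.488\ldots=c_3\le C_3\le8/3$.
\end{thm}

For example, $C_4\approx2.914$, $C_5\approx3.149$ and $C_{10}\approx3.589$, while the bound of Ref.~\cite{LL} is $4$ in each case. That bound holds for the PGM. In contrast, Appendix~\ref{app:pgm} shows that for every $N\ge3$ there are pure-state ensembles with
\begin{equation}\label{eq:pgm}
\Err^{\pg}_N>4\Big(1-\frac1N\Big)\sum_{i<j}\Err^\star_{ij}.
\end{equation}
Since $c_N\le4(1-1/N)$, neither upper bound in Theorem~\ref{thm:main} holds for the PGM.\smallskip

\textit{Proof structure.}---The lower bound $C_N\ge c_N$ is due to Lee and Lami~\cite{LL}, and we recall it first. We then prove Eq.~\eqref{eq:main} from three propositions. The bound on $C_3$ will follow from Theorem~\ref{thm:har}.

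\begin{proof}[Sharpness in Theorem~\ref{thm:main}]
Take unit vectors $\psi_1,\ldots,\psi_N\in\mathbb C^n$ with $\braket{\psi_i|\psi_j}=-1/n$ for $i\ne j$, and let $A_i=\ket{\psi_i}\!\bra{\psi_i}/N$. Since $A_i\le\id/N$, every POVM succeeds with probability at most $n/N$. Hence $\Err^\star_N\ge1/N$. On the other hand, $\Err^\star_{ij}=(1-\sqrt{1-n^{-2}})/N=k/(nN)$, and these errors sum to $k/2$. Thus $C_N\ge2/(Nk)=c_N$.
\end{proof}

\textit{The upper bound.}---As in Refs.~\cite{Montanaro,LL}, we work with a Gram matrix. Write $A_i=V_iV_i^\dagger$, with $V_i$ defined on a space $\K_i$. Put $V=(V_1\ \cdots\ V_N)$ and $G=V^\dagger V$, an operator on $\K=\bigoplus_i\K_i$ with blocks $G_{ij}=V_i^\dagger V_j$. We call the ensemble \emph{regular} if the $V_i$ can be chosen so that $\K$ is finite-dimensional and $G>0$. By Proposition~\ref{prop:ext} below, it suffices to treat regular ensembles. Let $\E$ be the map that keeps the diagonal blocks of an operator on $\K$ and sets the others to zero.

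A block-diagonal weight $\sigma=\bigoplus_i\sigma_i>0$ defines the weighted square-root measurement
\begin{equation}
M_i^\sigma=S_\sigma^{-1/2}V_i\sigma_iV_i^\dagger S_\sigma^{-1/2},\qquad S_\sigma=V\sigma V^\dagger ,
\end{equation}
on the range of $V$. We associate with it the operators
\begin{equation}\label{eq:T}
T\coloneqq\sigma^{-1/2}\big(\sigma^{1/2}G\sigma^{1/2}\big)^{1/2}\sigma^{-1/2},\qquad
\tau\coloneqq\E(T),\qquad u\coloneqq T-\tau,\qquad v\coloneqq\E(u^2).
\end{equation}
Thus $T>0$ and $G=T\sigma T$. The polar decomposition of $V\sigma^{1/2}$ gives $\sigma^{1/2}V^\dagger S_\sigma^{-1/2}V=\sigma^{1/2}T$. Therefore
\begin{equation}\label{eq:err}
\Err^\star_N\le\sum_{i\ne j}\Tr A_jM_i^\sigma=\sum_{i\ne j}\big\|\sigma_i^{1/2}u_{ij}\big\|_2^2=\Tr\sigma v .
\end{equation}

Our first proposition lets the same matrix $u$ bound the binary errors from below. For $x\ge0$, let $w(x)\coloneqq(\sqrt{1+4x}-1)/2$ be the nonnegative root of $w(1+w)=x$.

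\begin{prop}[Lower bound on the binary errors]\label{prop:dual}
Let $u$ be Hermitian with $\E(u)=0$, let $v=\E(u^2)$, and put $\varphi(x)=n\,w(x/n)$. Then
\begin{equation}\label{eq:dual}
\sum_{i<j}\Err^\star_{ij}\ge\Tr G\big(u-\varphi(v)\big).
\end{equation}
\end{prop}

\begin{proof}
Write $w_{ij}=w(u_{ij}u_{ji})$. The singular value decomposition of $u_{ij}$ and the relation $w(1+w)=x$ show that
\begin{equation}
\begin{pmatrix}w_{ij}&-u_{ij}\\-u_{ji}&\id+w_{ji}\end{pmatrix}\ge0,\qquad
\begin{pmatrix}\id+w_{ij}&-u_{ij}\\-u_{ji}&w_{ji}\end{pmatrix}\ge0 .
\end{equation}
Let $0\le\Pi\le\id$. Take the trace of the first matrix against $(V_i\ V_j)^\dagger\Pi(V_i\ V_j)\ge0$, and that of the second against $(V_i\ V_j)^\dagger(\id-\Pi)(V_i\ V_j)\ge0$. Adding the results gives
\begin{equation}
\Tr A_i(\id-\Pi)+\Tr A_j\Pi\ge2\re\Tr G_{ji}u_{ij}-\Tr G_{ii}w_{ij}-\Tr G_{jj}w_{ji}.
\end{equation}
Minimize over $\Pi$ and sum over pairs. The square root is operator concave, and $\sum_{j\ne i}u_{ij}u_{ji}=v_i$ is the $i$th block of $v$. Hence $\sum_{j\ne i}w_{ij}\le n\,w(v_i/n)$, which proves the claim.
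\end{proof}

Since $G=T\sigma T$, Eqs.~\eqref{eq:err} and~\eqref{eq:dual} reduce Eq.~\eqref{eq:main} to finding a weight $\sigma$ for which
\begin{equation}\label{eq:goal}
\E\big(T(u-\varphi(v))T\big)\ge v/c_N .
\end{equation}
For a general weight, $\tau$ and $v$ do not commute. We can, however, make $\tau$ a prescribed function of $v$.

\begin{prop}[Choice of weights]\label{prop:weights}
Let $G>0$. Let $\nu:[0,\infty)\to\mathbb R$ be continuous and strictly decreasing, with a zero in $(0,\infty)$. Then there is a block-diagonal $\sigma>0$ for which the operators in Eq.~\eqref{eq:T} satisfy $\tau=\nu(v)$.
\end{prop}

The proof, a degree argument, is in Appendix~\ref{app:weights}. It remains to control the cubic term $\E(u^3)$ in Eq.~\eqref{eq:goal}. We bound it in two ways, once using the positivity of $T$ and once using the number of blocks.

\begin{prop}[Cubic inequalities]\label{prop:cubic}
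Let $T=\tau+u>0$ be as in Eq.~\eqref{eq:T}, with $\tau v=v\tau$. Let $y>0$ and $v_0\coloneqq ny^2$. Then
\begin{align}
P&\coloneqq\E(u^3)+\E(u\tau u)-v^2\tau^{-1}\ge0,\label{eq:P}\\
Q&\coloneqq2y\,\E(u^3)+\E(uvu)+(n-1)y^2v-v^2/n\ge0.\label{eq:Q}
\end{align}
Moreover, with $L\coloneqq\|v\|_\infty^{1/2}+y\sqrt{n-1}$,
\begin{equation}\label{eq:stab}
\E\big(u(v-v_0)^2u\big)\le4L^2Q+\frac4{3n^2}\,v(v-v_0)^2 .
\end{equation}
\end{prop}

For a circulant matrix $u$ with scalar blocks, optimizing Eq.~\eqref{eq:Q} over $y$ recovers Wilkins' bound on the skewness of $N$ real numbers~\cite{Wilkins}.

\begin{proof}
Put $B=u-v\tau^{-1}$. Since $\E(Tu)=\E(uT)=v$, expanding gives $P=\E(BTB)\ge0$.

For the other two claims, fix a block $l$. In the rest of the proof, $i$ and $j$ are distinct indices, both different from $l$. Define
\begin{equation}
R_{ij}\coloneqq u_{ij}u_{jl}+y\,u_{il},\qquad\Delta_i\coloneqq u_{li}u_{il}-v_l/n .
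\end{equation}
For fixed $j$ we have $\sum_iu_{ji}u_{ij}=v_j-u_{jl}u_{lj}$. Consequently,
\begin{align}
\sum_{i,j}R_{ij}^\dagger R_{ij}&=(uvu)_{ll}-\sum_j(u_{lj}u_{jl})^2+2y(u^3)_{ll}+(n-1)y^2v_l,\\
\sum_i\Delta_i^2&=\sum_i(u_{li}u_{il})^2-v_l^2/n .
\end{align}
The $l$th block of $Q$ is the sum of these expressions, so $Q_l=\sum_{i,j}R_{ij}^\dagger R_{ij}+\sum_i\Delta_i^2\ge0$.

Next, write $v_iu_{il}=u_{il}u_{li}u_{il}+\sum_ju_{ij}u_{ji}u_{il}$. Substitute $u_{ji}u_{il}=R_{ji}-yu_{jl}$ and then $u_{ij}u_{jl}=R_{ij}-yu_{il}$. Since $v_0-v_0/n=(n-1)y^2$, this gives
\begin{equation}
Z_i\coloneqq(v_i-v_0)u_{il}-\frac1nu_{il}(v_l-v_0)
=\Big(u_{il}\Delta_i+\sum_ju_{ij}R_{ji}\Big)-y\sum_jR_{ij}.
\end{equation}
Let $\xi\in\K_l$ and $q=\braket{\xi|Q_l|\xi}$. The $i$th block row of $u$ has squared norm $\|v_i\|_\infty$. This fact and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}
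\sum_i\Big\|u_{il}\Delta_i\xi+\sum_ju_{ij}R_{ji}\xi\Big\|^2\le\|v\|_\infty\,q,\qquad
\sum_i\Big\|y\sum_jR_{ij}\xi\Big\|^2\le(n-1)y^2q .
\end{equation}
Hence $\sum_i\|Z_i\xi\|^2\le L^2q$. Using $\|\alpha+\beta\|^2\le4\|\alpha\|^2+\frac43\|\beta\|^2$, we conclude that
\begin{equation}
\sum_i\|(v_i-v_0)u_{il}\xi\|^2\le4L^2q+\frac4{3n^2}\sum_i\|u_{il}(v_l-v_0)\xi\|^2 .
\end{equation}
This is Eq.~\eqref{eq:stab} evaluated on $\xi$.
\end{proof}

We now combine the two cubic inequalities. Suppose that $\tau=\nu(v)$, and choose $\theta,\omega>0$ with $\theta+2y\omega=1$. Since $\E(u)=0$,
\begin{equation}
\E\big(T(u-\varphi(v))T\big)=2\tau v+\E(u^3)-\tau^2\varphi(v)-\E\big(u\varphi(v)u\big).
\end{equation}
The term $\E(u^3)$ has coefficient one in $\theta P+\omega Q$. Eliminating it gives the identity
\begin{equation}\label{eq:master}
\E\big(T(u-\varphi(v))T\big)=\theta P+\omega Q+v\,r(v)-\E\big(u\,d(v)\,u\big),
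\end{equation}
where the scalar functions $d$ and $r$ are
\begin{align}
d(x)&\coloneqq\theta\nu(x)+\omega x+\varphi(x),\\
r(x)&\coloneqq2\nu(x)-\nu(x)^2\frac{\varphi(x)}x+\frac{\theta x}{\nu(x)}+\frac{\omega x}n-\omega(n-1)y^2 .
\end{align}
Here $\varphi(x)/x$ is read as $1$ at $x=0$. The derivation does not use the particular form of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $N\ge4$]
Let $m\coloneqq1+k^2=2nk$ and choose
\begin{equation}\label{eq:param}
y=\frac k{1-k^2},\qquad\theta=\frac{(1-k)m}{1+k},\qquad\omega=\frac{1-\theta}{2y},\qquad
a=\frac{2k}{1-k}+\frac{k^2(1-k^2)}{2m}.
\end{equation}
Note that $0<\theta<1$. With $\varphi$ as in Proposition~\ref{prop:dual}, define
\begin{equation}\label{eq:nu}
\nu(x)=ny(1+a)-\frac ak\,\varphi(x).
\end{equation}
These choices make the estimates below tight for the simplex, where $v=v_0\id$. Appendix~\ref{app:scalar} shows that, for $n\ge3$ and every $x\ge0$ with $\nu(x)>0$,
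\begin{equation}\label{eq:scalar}
x\le\frac38,\qquad
d(x)\le d(v_0)+\frac\omega n(x-v_0)^2,\qquad
r(x)\ge d(v_0)+\frac1{c_N}+\frac{4\omega}{3n^3}(x-v_0)^2 .
\end{equation}

Take $\sigma$ from Proposition~\ref{prop:weights}. Since $\nu(v)=\tau>0$, Eq.~\eqref{eq:scalar} applies to every eigenvalue of $v$. Also $y^2=1/(4(n^2-1))$, so $(n-1)y^2=1/(4N)\le1/16$. Therefore $L^2\le(\sqrt{3/8}+1/4)^2<3/4$. The bound on $d$ and Eq.~\eqref{eq:stab} now give
\begin{equation}
\E\big(u\,d(v)\,u\big)\le d(v_0)\,v+\frac{3\omega}nQ+\frac{4\omega}{3n^3}\,v(v-v_0)^2 .
\end{equation}
Inserting this and the bound on $r$ into Eq.~\eqref{eq:master}, we obtain
\begin{equation}
\E\big(T(u-\varphi(v))T\big)\ge\theta P+\omega\Big(1-\frac3n\Big)Q+\frac v{c_N}\ge\frac v{c_N}.
\end{equation}
This is Eq.~\eqref{eq:goal}. Because $\sigma$ is block diagonal and positive,
\begin{equation}\label{eq:chain}
\Err^\star_N\le\Tr\sigma v\le c_N\Tr\sigma T(u-\varphi(v))T=c_N\Tr G(u-\varphi(v))\le c_N\sum_{i<j}\Err^\star_{ij}.
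\end{equation}
\end{proof}

\textit{One-shot harmonic and Chernoff bounds.}---Let $A$ and $B$ be positive trace-class operators with orthonormal eigenbases $\{e_p\}$, $\{f_q\}$ and eigenvalues $\lambda_p$, $\mu_q$. The harmonic quantity of Refs.~\cite{CL,LL} is
\begin{equation}\label{eq:har}
\Har(A,B)\coloneqq\sum_{p,q}\frac{\lambda_p\mu_q}{\lambda_p+\mu_q}|\!\braket{e_p|f_q}\!|^2
=\inf_W\Big\{\big\|A^{1/2}(\id-W)\big\|_2^2+\big\|WB^{1/2}\big\|_2^2\Big\},
\end{equation}
where $0/0=0$ and $W$ ranges over bounded operators. The second form is the usual variational expression for a parallel sum. It follows by minimizing over each entry $\braket{e_p|W|f_q}$ separately; in infinite dimension, one approaches the infimum by keeping finitely many entries. Restricting $W$ to projections gives the known bound $\Har(A,B)\le\Err^\star(A,B)$~\cite{CL,LL}.

\begin{thm}[Harmonic and Chernoff bounds at fixed $N$]\label{thm:har}
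Let $N\ge3$, $s_{ij}\in(0,1)$, and $\alpha(s)=s^s(1-s)^{1-s}$. Every ensemble satisfies
\begin{equation}\label{eq:harbound}
\Err^\star_N\le4\Big(1-\frac1N\Big)\sum_{i<j}\Har(A_i,A_j)
\le4\Big(1-\frac1N\Big)\sum_{i<j}\alpha(s_{ij})\Tr A_i^{1-s_{ij}}A_j^{s_{ij}} .
\end{equation}
For the regular simplex and $s_{ij}=1/2$, both inequalities are equalities.
\end{thm}

Lee and Lami proved these bounds for the PGM with coefficient $4$~\cite{LL}. The case $N=2$, with coefficient $2$, is due to Cheng and Liu~\cite[Section 4]{CL}. At $N=3$, Theorem~\ref{thm:har} gives $C_3\le8/3$, which is the remaining claim of Theorem~\ref{thm:main}.

\begin{proof}
For any $W$ we have $G_{ij}=V_i^\dagger(\id-W)V_j+V_i^\dagger WV_j$. Applying $2\re\Tr XY\le\|X\|_2^2+\|Y\|_2^2$ to each term gives
\begin{equation}
2\re\Tr u_{ji}G_{ij}\le\|V_i^\dagger(\id-W)\|_2^2+\|WV_j\|_2^2+\|V_ju_{ji}\|_2^2+\|V_iu_{ij}\|_2^2 .
\end{equation}
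Minimizing over $W$ and summing over pairs yields $\sum_{i<j}\Har(A_i,A_j)\ge\Tr G(u-v)$.

We therefore use Eq.~\eqref{eq:master} with $\varphi(x)=x$ and the parameters
\begin{equation}
y=\frac1{2n},\qquad\theta=\omega=\frac nN,\qquad\beta=2+\frac1n,\qquad\nu(x)=\frac12-\beta\delta,
\end{equation}
where $v_0=1/(4n)$ and $\delta=x-v_0$. Since $\theta\beta=\omega+1$, the function $d$ is constant, with value
\begin{equation}
d_0=\theta\nu(0)=\frac{2n^2+2n+1}{4nN}.
\end{equation}
The nonlinear terms of $r$ are
\begin{equation}
2\nu-\nu^2=\frac34-\beta\delta-\beta^2\delta^2,\qquad
\frac{\theta x}\nu=\frac1{2N}+4d_0\delta+\frac{4d_0\beta\delta^2}\nu .
\end{equation}
The coefficient of $\delta$ in $r$ is thus $-\beta+4d_0+1/N=0$. The constant term is $\frac34+\frac1{2N}+\frac{2-n}{4nN}=d_0+\frac N{4n}$. Whenever $0<\nu(x)\le\nu(0)$, it follows that
\begin{equation}
r(x)-d_0-\frac N{4n}=\beta\delta^2\Big(\frac{4d_0}{\nu(x)}-\beta\Big)\ge\beta\delta^2(4\theta-\beta)\ge0,
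\end{equation}
because $4\theta\ge8/3$ and $\beta\le5/2$ for $n\ge2$. With $\sigma$ from Proposition~\ref{prop:weights}, Eq.~\eqref{eq:master} gives $\E(T(u-v)T)\ge\frac N{4n}v$. The first inequality in Eq.~\eqref{eq:harbound} follows as in Eq.~\eqref{eq:chain}.

The second follows, as in Ref.~\cite{LL}, from the weighted AM--GM inequality in the form $\lambda\mu/(\lambda+\mu)\le\alpha(s)\lambda^{1-s}\mu^s$. For the simplex, $\Har(A_i,A_j)=\frac12\Tr A_i^{1/2}A_j^{1/2}=1/(2Nn^2)$. Both upper bounds then equal $1/N$, and we have already seen that $\Err^\star_N\ge1/N$.
\end{proof}

Consider $\ell$ copies of states $\rho_i$ with priors $p_i$, and put $\epsilon=\max_{i<j}\Tr\sqrt{\rho_i}\sqrt{\rho_j}$. Since $2\sum_{i<j}\sqrt{p_ip_j}\le N-1$, Theorem~\ref{thm:har} gives
\begin{equation}
\Err^\star\big(p_1\rho_1^{\otimes\ell},\ldots,p_N\rho_N^{\otimes\ell}\big)\le\frac{(N-1)^2}N\,\epsilon^\ell .
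\end{equation}
The prefactor in Refs.~\cite{AM,LL} is $N-1$. The new one is attained by a single copy of the simplex.\smallskip

\textit{Trace-class extension.}---We now remove the regularity assumption.

\begin{prop}[Reduction to regular ensembles]\label{prop:ext}
If Eq.~\eqref{eq:main}, or the first inequality in Eq.~\eqref{eq:harbound}, holds for all regular ensembles, then it holds for all ensembles.
\end{prop}

\begin{proof}
Neither $\Err^\star$ nor $\Har$ changes when the Hilbert space is enlarged. Replacing each $A_i$ by $A_i'$ changes the error of any POVM by at most $\sum_i\|A_i-A_i'\|_1$, so $\Err^\star$ is continuous in trace norm. By Eq.~\eqref{eq:har}, $\Har$ is an infimum of continuous functions and hence upper semicontinuous. Both inequalities therefore pass to trace-norm limits.

By truncation, we may assume that the $A_i$ act on $\mathbb C^D$. Take $\K_i=\mathbb C^D$, let $J_i:\K_i\to\K$ be the inclusion, and define $V_i:\K_i\to\mathbb C^D\oplus\K$ by $V_i\xi=A_i^{1/2}\xi\oplus\varepsilon J_i\xi$. Then $G\ge\varepsilon^2\id$, and $V_iV_i^\dagger\to A_i\oplus0$ as $\varepsilon\to0$.
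\end{proof}

\textit{Discussion.}---For every $N\ge4$, the ratio of the global error to the sum of the binary errors is maximized by $N$ equiprobable pure states in dimension $N-1$. Mixed states, unequal priors and additional dimensions cannot increase it. The weights in our measurement come from an existence argument, so the explicit PGM guarantee of Ref.~\cite{LL} remains useful in practice.

Two questions are left open. The first is whether $C_3=c_3$. Our proof does not extend to this case: the factor $n-3$ in Eq.~\eqref{eq:factor} is then negative, and $Q$ no longer absorbs the remainder in $d$. The second is the best fixed-$N$ coefficient for the PGM. By Eq.~\eqref{eq:pgm} and Ref.~\cite{LL}, it lies in $(4-4/N,\,4]$ for $N\ge3$.

\appendix

\section{Proof of Proposition~\ref{prop:weights}}\label{app:weights}

For $s\in[0,1]$, let $G_s=(1-s)\id+sG$. There is $\gamma>0$ with $G_s\ge\gamma\id$ for all $s$. Define $T,\tau,v$ from $(G_s,\sigma)$ by Eq.~\eqref{eq:T}, and put
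\begin{equation}
\Phi_s(\sigma)\coloneqq\tau-\nu(v).
\end{equation}
This map is jointly continuous in $(s,\sigma)$. It takes values in the real vector space of block-diagonal Hermitian matrices, and $\sigma$ ranges over the open cone of positive definite elements of that space.

We first bound its zeros. Let $x_*$ be the zero of $\nu$. On $[0,x_*]$ the function $\nu(x)^2+x$ is continuous and positive, so it takes values in some interval $[\kappa_-,\kappa_+]$ with $\kappa_->0$. If $\Phi_s(\sigma)=0$, then $\nu(v)=\tau>0$, so the spectrum of $v$ lies in $[0,x_*)$. Hence
\begin{equation}
\kappa_-\id\le\E(T^2)=\tau^2+v\le\kappa_+\id .
\end{equation}
The lower bound gives $\Tr G_s=\Tr\sigma\,\E(T^2)\ge\kappa_-\Tr\sigma$. The upper bound gives $\|T\|_\infty^2\le\Tr T^2\le\kappa_+\dim\K$, and so
\begin{equation}
\sigma=T^{-1}G_sT^{-1}\ge\frac\gamma{\kappa_+\dim\K}\,\id .
\end{equation}
Thus, for some $R$ independent of $s$, all zeros lie in the bounded open set $\Omega=\{\sigma:R^{-1}\id<\sigma<R\,\id\}$.

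By homotopy invariance~\cite[Chapter 1]{Deimling}, the Brouwer degree $\deg(\Phi_s,\Omega,0)$ does not depend on $s$. At $s=0$ we have $T=\sigma^{-1/2}$ and $v=0$, so $\Phi_0(\sigma)=\sigma^{-1/2}-\nu(0)\id$. Its only zero is $\nu(0)^{-2}\id$, where its derivative is $-\nu(0)^3/2$ times the identity map. The degree is therefore $\pm1$, and $\Phi_1$ has a zero.\qed

\section{The scalar inequalities in the proof of Theorem~\ref{thm:main}}\label{app:scalar}

We prove Eq.~\eqref{eq:scalar}. Since $n\ge3$, we have $k\le3-2\sqrt2<1/5$. Set $\eta\coloneqq1-\theta=2y\omega$ and $b\coloneqq a+k^2$. Direct substitution of Eq.~\eqref{eq:param} gives
\begin{equation}\label{eq:ids}
\eta=\frac{k(2-k+k^2)}{1+k},\qquad
\theta a=k+\frac{\eta m}2,\qquad
\theta b=\frac k2\,(4-k+2k^2-k^3).
\end{equation}
Define $z\ge-1$ by $w(x/n)=ky(1+z)$, and let $g=1+k^2z$ and $t=1-az$. Then $1+w(x/n)=g/(1-k^2)$, and
\begin{equation}\label{eq:z}
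x=ny^2(1+z)g,\qquad x-v_0=ny^2z(m+k^2z),\qquad\varphi(x)=nky(1+z),\qquad\nu(x)=nyt .
\end{equation}
The condition $\nu(x)>0$ gives $z<1/a\le(1-k)/(2k)$. In this range,
\begin{equation}\label{eq:range}
0<t\le1+a,\qquad1+z\le\frac{1+k}{2k},\qquad1-k^2\le g\le1+k,\qquad1\le m+k^2z\le1+k .
\end{equation}

\emph{The bound on $x$.} By Eqs.~\eqref{eq:z} and~\eqref{eq:range},
\begin{equation}
x\le\frac{nk^2}{(1-k^2)^2}\,\frac{(1+k)^2}{2k}=\frac{nk}{2(1-k)^2}=\frac n{4(n-1)}\le\frac38 .
\end{equation}

\emph{The bound on $d$.} We have
\begin{equation}
\frac{d(x)}{ny}=\theta(1-az)+\frac\eta2\big(1+mz+k^2z^2\big)+k(1+z).
\end{equation}
The linear term vanishes by Eq.~\eqref{eq:ids}. Hence $d(v_0)=ny(1+k-\eta/2)$ and
\begin{equation}
d(x)-d(v_0)=\omega ny^2k^2z^2\le\frac\omega n(x-v_0)^2,
\end{equation}
where we used $k\le y$ and $m+k^2z\ge1$.

\emph{The bound on $r$.} Let $F(z)\coloneqq(r(x)-d(v_0))/y$. By Eq.~\eqref{eq:z},
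\begin{equation}
F(z)=2nt-\frac{nm}2\,\frac{t^2}g+(1+z)g\Big(\frac\theta t+\frac\eta2\Big)+\frac\eta2-n(1+k).
\end{equation}
We expand it using the exact identities
\begin{equation}
\frac{t^2}g=1-(2a+k^2)z+\frac{b^2z^2}g,\qquad
\frac{(1+z)g}t=1+(m+a)z+\frac{(1+a)b\,z^2}t .
\end{equation}
Since $nk=m/2$, the constant term is
\begin{equation}
n+1-nk-\frac{nm}2=\frac{N(1-k^2)}2=\frac1{c_Ny}.
\end{equation}
By Eq.~\eqref{eq:ids}, the coefficient of $z$ is
\begin{equation}
-2na+\frac{nm}2(2a+k^2)+\theta(m+a)+\frac{\eta m}2=-na(1-k^2)+\frac{km^2}4+m+k .
\end{equation}
This vanishes, because $na(1-k^2)=m(1+k)+k(1-k^2)^2/4$ and $m^2-(1-k^2)^2=4k^2$. We are left with
\begin{equation}\label{eq:F}
F(z)-\frac1{c_Ny}=z^2\left[b\Big(\frac{\theta(1+a)}t-\frac{nmb}{2g}\Big)+\frac{\eta k^2}2\right].
\end{equation}
By Eqs.~\eqref{eq:range} and~\eqref{eq:ids}, the expression in round brackets is at least
\begin{equation}
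\theta-\frac{nmb}{2(1-k^2)}=\theta\,\frac{8(1-k)^3-(1+k)(4-k+2k^2-k^3)}{8(1-k)^3}.
\end{equation}
The numerator factors as
\begin{equation}\label{eq:factor}
4-27k+23k^2-9k^3+k^4=(1-6k+k^2)(4-3k+k^2)=2k(n-3)(4-3k+k^2)\ge0 .
\end{equation}
Equation~\eqref{eq:F} therefore gives $r(x)-d(v_0)-1/c_N\ge\omega y^2k^2z^2$. Finally,
\begin{equation}
\frac{4\omega}{3n^3}(x-v_0)^2=\omega y^2k^2z^2\cdot\frac4{3n}\Big(\frac{m+k^2z}{1-k^2}\Big)^2,
\qquad
\frac4{3n}\Big(\frac{m+k^2z}{1-k^2}\Big)^2\le\frac4{9(1-k)^2}<\frac{25}{36}.
\end{equation}
This proves the third inequality in Eq.~\eqref{eq:scalar}.\qed

\section{The pretty good measurement on a simplex with unequal priors}\label{app:pgm}

We prove Eq.~\eqref{eq:pgm}. Let $N\ge3$, take the simplex vectors $\psi_i$, and put $A_1=\lambda\ket{\psi_1}\!\bra{\psi_1}$ and $A_j=\ket{\psi_j}\!\bra{\psi_j}$ for $j\ge2$. Since $\sum_i\ket{\psi_i}\!\bra{\psi_i}=(N/n)\id$, the operator $S=\sum_iA_i$ has eigenvalue $\lambda+1/n$ on $\psi_1$ and $N/n$ on its orthogonal complement. For distinct $i,j\ge2$, as $\lambda\to\infty$,
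\begin{equation}
\lambda\,|\!\braket{\psi_1|S^{-1/2}|\psi_j}\!|^2\to\frac1{n^2},\qquad
|\!\braket{\psi_i|S^{-1/2}|\psi_j}\!|^2\to\frac nN\Big(\frac1n+\frac1{n^2}\Big)^2=\frac N{n^3}.
\end{equation}
Summing over ordered pairs gives $\Err^{\pg}_N\to(n^2+2n-1)/n^2$. The Holevo--Helstrom formula gives $\Err^\star_{1j}\to1/n^2$ and $\Err^\star_{ij}=k/n$, so the sum of all binary errors tends to $1/n+(n-1)k/2$. Therefore
\begin{equation}
\frac N{4n}\Err^{\pg}_N-\sum_{i<j}\Err^\star_{ij}\;\longrightarrow\;
\frac{n-1}2\Big(\frac{n^2+1}{2n^3}-k\Big)=\frac{n-1}{4n}\Big(\frac1{n^2}-k^2\Big),
\end{equation}
where we used $k=(1+k^2)/(2n)$. The limit is positive because $k=1/(n+\sqrt{n^2-1})<1/n$. Hence Eq.~\eqref{eq:pgm} holds for all sufficiently large $\lambda$, and normalizing the priors does not affect it.\qed

\end{document}
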